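\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Keff}{\mathcal{K}_2^\mathrm{eff}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\EC}{\mathrm{EC}}
\newcommand{\MEC}{\mathrm{MEC}}
\newcommand{\HEO}{\mathrm{HEO}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\Arg}{\mathsf{Arg}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\cat}{{}^\smallfrown}
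\newcommand{\restr}{{\upharpoonright}}
\newcommand{\da}{{\downarrow}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Hereditary extensionality in pca's]
{Hereditary extensionality in partial combinatory algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every partial combinatory algebra (pca) has a hierarchy of hereditarily
extensional functionals, in a standard and a modified version.
We prove that Church's thesis at type~$1$ implies Church's thesis at all types:
if the partial functions on $\omega$ defined by the elements of a pca are
partial computable, then both hierarchies consist of the hereditarily effective
operations, at every finite and every constructive transfinite type.
The same combinatory terms serve as realizers in all such pca's.
For arbitrary pca's, the standard hierarchies are exactly the type structures
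closed under Kleene's schemes S1--S9, and the two hierarchies can differ.
We also show that the first theorem fails for a pca with a $\Delta^0_2$ graph
that weakly embeds into Kleene's first model, and that its analogue for the
continuous functionals fails for a sub-pca of Kleene's second model.
\end{abstract}


\maketitle

\section{Introduction}

A partial combinatory algebra (pca), in the sense of Feferman~\cite{Feferman},
is a model of computation in which programs and data are objects of one kind.
Examples include Kleene's first model $\K_1$ of indices for Turing machines,
his second model $\K_2$ on Baire space, and the term models of combinatory logic
and the lambda calculus. These examples differ greatly in how much a program can
learn about another program beyond its input-output behavior.

Shafer and Terwijn~\cite{ST} measured this failure of extensionality by a
transfinite sequence of relations $\sim_\alpha$, where $a\sim_{\alpha+1}b$ means
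that $ax\sim_\alpha bx$ for all~$x$. They also began a comparison of pca's by
embeddings, which was continued in \cite{GT,LST}. Here we ask how much the
choice of pca affects what can be computed extensionally. The appropriate
relations for this question are the hereditary ones, in which $a$ and $b$ are
applied to \emph{equivalent} arguments. Their equivalence classes form a
hierarchy of total functionals over $\omega$, the \emph{extensional collapse}
$\EC(\A)$ of the pca~$\A$. This is the finite type structure of the realizability
topos over~$\A$. If one first discards all elements that are not total at their
type, one obtains the \emph{modified extensional collapse} $\MEC(\A)$.

The structure $\EC(\K_1)$ is the hierarchy $\HEO$ of hereditarily effective
operations. By Kreisel, Lacombe and Shoenfield~\cite{KLS}, its members of
type~$2$ can be computed without access to an index for the argument.
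Bezem~\cite{Bezem} proved that $\MEC(\K_1)=\HEO$, answering a question of
Troelstra~\cite{Troelstra}. Normann~\cite{Normann} proved that the computable
total continuous functionals of all finite types have sequential programs.
Building on Normann's method, Longley~\cite{Longley07} showed that large classes
of typed pca's collapse to $\HEO$ or to the Kleene--Kreisel continuous
functionals, and he obtained versions of these ubiquity theorems for the modified
collapse. His results assume a simulation of the whole algebra in one of Kleene's
models, subject to technical conditions. His later draft~\cite{Longley17}
replaces the simulation by several intrinsic axioms, among them an enumerability
condition close to the hypothesis that we use.
See \cite{LN} for an account of the subject.

We prove the following. For $a\in\A$, let $\varphi_a$ be the partial function
that $a$ computes on the numerals.
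\begin{itemize}
\item If every $\varphi_a$ is partial computable, then
$\EC(\A)=\MEC(\A)=\HEO$ at all finite and constructive transfinite types.
Each member of $\HEO$ has one combinatory term that realizes it, in both senses,
in all such pca's (Theorems~\ref{thm:main} and~\ref{thm:transfinite}).
\item The structures $\EC(\A)$ for arbitrary $\A$ are exactly the type
structures closed under Kleene's schemes S1--S9 (Theorem~\ref{thm:kleene}).
\item Bezem's theorem does not extend to all pca's: $\EC(\A)$ and $\MEC(\A)$ can
differ at type~$3$, the lowest type possible (Theorem~\ref{thm:differ}).
\item In the first result it is not enough that every $\varphi_a$ have a partial
computable \emph{extension}, even if the graph of application is $\Delta^0_2$
(Theorem~\ref{thm:K1}).
\item There is a sub-pca of $\K_2$ that realizes exactly the continuous
functionals at types $1$ and~$2$, but not at type~$3$ (Theorem~\ref{thm:K2}).
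\end{itemize}

For the finite types of algebras covered by Longley's theorems, the
identification of the collapse with $\HEO$ is due to him. What is new in the
first result is that a single hypothesis about type~$1$ suffices, for both
collapses at once and at transfinite types. No simulation, continuity axiom, or
choice of canonical representatives is assumed. The proof is short and contains
a proof of Bezem's theorem for~$\K_1$. Its plan, a sequence of stages each of
which tests itself against the later ones, is Normann's, and the idea of carrying
this plan into intensional models by simulating the argument is Longley's.

Section~\ref{sec:prelim} fixes our conventions on pca's, and
Section~\ref{sec:hereditary} defines the two collapses.
Section~\ref{sec:names} develops the facts about $\HEO$ that we need.
The first result is proved in Section~\ref{sec:effective} for finite types and
in Section~\ref{sec:transfinite} for transfinite types.
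Section~\ref{sec:arbitrary} treats arbitrary pca's, and
Section~\ref{sec:embeddings} treats pca's that embed into $\K_1$ and~$\K_2$.

We write $\Phi_e$ for the partial computable (p.c.)\ function with index $e$,
and we identify finite objects with their numerical codes.
For strings, $\sqsubseteq$ is the prefix relation and $\sigma\cat\tau$ is
concatenation. Inclusion between partial functions refers to their graphs.

\section{Preliminaries on pca's}\label{sec:prelim}

A \emph{pca} is a set $\A$ with a partial binary operation and elements $K,S$
satisfying $Kab=a$, $Sab\da$, and $Sabc\simeq ac(bc)$ for all $a,b,c\in\A$.
We assume that $\A$ has more than one element.

We use the following standard facts, cf.\ \cite[Chapter~1]{vanOosten}.
For every term $t$ there is a term $\lambda^*x.t$ that is always defined and
satisfies $(\lambda^*x.t)a\simeq t[a/x]$.
Closed terms in $K$ and $S$ provide distinct numerals $\ov n$, a pairing $P$
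with projections, all primitive recursive functions on numerals, definition by
cases in which only the selected branch is evaluated, and an element $Z$ with
$Zf\da$ and $Zfx\simeq f(Zf)x$.

For $a\in\A$, let $\varphi_a(n)=m$ if $a\ov n=\ov m$, and let $\varphi_a(n)$ be
undefined if $a\ov n$ is undefined or is not a numeral.
We say that $a$ \emph{represents} $\alpha\in\omega^\omega$ if
$\varphi_a=\alpha$.

We allow oracle machines to have partial oracles. A run that makes a query
outside the domain of an oracle does not halt.

\begin{lemma}\label{lem:program}
For every oracle machine there is a closed term $T$ in $K$ and $S$ with the
following property in every pca. If the machine, with oracles
$\varphi_{b_1},\dots,\varphi_{b_k}$ and inputs $n_1,\dots,n_l$, halts with
output $m$, then $Tb_1\cdots b_k\ov{n_1}\cdots\ov{n_l}=\ov m$.
Moreover, $T$ applied to fewer than $k+l$ arguments is always defined.
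\end{lemma}

\begin{proof}
The transition function on configurations is primitive recursive.
Iterate it using $Z$ and definition by cases, and answer a query $n$ to the
$j$th oracle by evaluating $b_j\ov n$. Then abstract the arguments
with~$\lambda^*$. Correctness follows by induction on the length of the run.
\end{proof}

The lemma asserts nothing about runs that do not halt.
By applying it to a universal machine, we may pass the program as a numeral.
In particular there is a closed term $U$ with $U\ov j\da$ and
$\Phi_j\subseteq\varphi_{U\ov j}$ for all~$j$.

\begin{definition}\label{def:effective}
A pca $\A$ is \emph{strictly effective} if $\varphi_a$ is p.c.\ for every
$a\in\A$. It is \emph{effective} if there is a $d\in\A$ such that, for every
$a\in\A$, we have $da\da$ and
\[
\varphi_a\subseteq\Phi_e\subseteq\varphi_{da}\quad\text{for some $e$.}
\]
\end{definition}

A strictly effective pca is effective, with $d=SKK$.
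No uniformity in the passage from $a$ to $e$ is required, and $\A$ may be
uncountable.

If $\A$ has a numbering in which the graph of application is c.e., then $\A$ is
strictly effective. This covers $\K_1$ and the term models of all consistent
c.e.\ extensions of combinatory logic. The weaker notion is meant for examples
such as the computable part $\Keff$ of $\K_2$, where being defined is a
$\Pi^0_2$ condition. There, choose $r$ such that $r\ov m$ is the constant
function~$m$. Let $\psi_a(n)$ be the value of $r(a\ov n)$ at $0$, computed by
composing the oracle machines without regard to totality.
Then $\psi_a$ is a p.c.\ extension of $\varphi_a$. The map
$(a,\ov n)\mapsto\ov{\psi_a(n)}$ is computed by a Turing functional, which
gives~$d$.

\section{Hereditary extensionality}\label{sec:hereditary}

We work with the pure types $0$ and $k+1=(k\to 0)$. For the usual coding of the
other finite types into these, see \cite{Troelstra,LN}.
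A \emph{type structure} is a sequence of sets $T_k$ such that $T_0=\omega$ and
$T_{k+1}$ is a set of functions $T_k\to\omega$.

\begin{definition}\label{def:collapse}
Let $\A$ be a pca.
\begin{enumerate}[(i)]
\item Let $\EC_0(\A)=\omega$, where $\ov n$ is the only \emph{realizer} of $n$.
An element $a$ is a realizer of $F\colon\EC_k(\A)\to\omega$ if $ab=\ov{F(x)}$
whenever $b$ is a realizer of $x\in\EC_k(\A)$.
The set $\EC_{k+1}(\A)$ consists of the functions that have a realizer.
\item Let $\Tot_0$ be the set of numerals, and let $\Tot_{k+1}$ be the set of
$a$ such that $ab$ is a numeral for every $b\in\Tot_k$.
\item The sets $\MEC_k(\A)$ and their \emph{modified realizers} are defined by
the recursion in (i), with the extra requirement that a modified realizer at
type $k$ belong to $\Tot_k$.
\end{enumerate}
\end{definition}

At types $0$, $1$ and $2$ the extra requirement is automatic, so the two notions
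agree there. It follows that $\MEC_3(\A)\subseteq\EC_3(\A)$.
A modified realizer at type~$3$ has the additional task of returning a numeral
on every member of $\Tot_2$, whether extensional or not.

A \emph{numbered set} is a nonempty set $X$ with a partial surjection from
$\omega$ onto~$X$. The preimages of $x$ are its \emph{indices}.
Let $X^*$ be the set of $F\colon X\to\omega$ for which there is an $e$ such that
$\Phi_e(i)=F(x)$ whenever $i$ is an index of $x$. These numbers $e$ are the
indices of~$F$.

\begin{definition}
$\HEO_0=\omega$ with the identity numbering, and $\HEO_{k+1}=(\HEO_k)^*$.
\end{definition}

\section{Names for effective operations}\label{sec:names}

An element of a general pca cannot be asked for its index.
We therefore describe effective operations by sequences of finite pieces of
information. Most of this section is a version of the theory of associates and
the density theorem of Kleene~\cite{KleeneCountable} and Kreisel~\cite{Kreisel}.
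We include proofs because we need a form of the Kreisel--Lacombe--Shoenfield
theorem that applies to non-extensional operations.

\begin{definition}\label{def:space}
A \emph{space} is a numbered set $X$ together with subsets
$B_0=X,B_1,B_2,\dots$ and, for each $x\in X$, a set of computable functions
called the \emph{names} of~$x$. For a string $\tau$, put
$[\tau]=\bigcap_{j<|\tau|}B_{\tau(j)}$, and call $\tau$ \emph{consistent} if
$[\tau]\neq\emptyset$. We require the following.
\begin{enumerate}[(N1)]
\item Let $\alpha$ be a name of $x$. Then $x\in[\tau]$ for all
$\tau\sqsubseteq\alpha$. If $\tau$ is any string with $x\in[\tau]$, then
$\tau\cat\alpha$ is a name of~$x$.
\item From an index of $x$ we can compute an index of a name of $x$.
From any index of a name of $x$ we can compute an index of~$x$.
\item Consistency is decidable, and from a consistent $\rho$ we can compute an
index of a point $x_\rho\in[\rho]$.
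\item From $\tau,\tau'$ with $[\tau]\cap[\tau']=\emptyset$ we can compute an
index of a $\{0,1\}$-valued member of $X^*$ that is $0$ on $[\tau]$ and $1$
on~$[\tau']$.
\end{enumerate}
A \emph{presentation} of $X$ is a code for the algorithms in (N2)--(N4).
\end{definition}

For consistent $\rho$, (N1)--(N3) let us compute an index $j_\rho$ of a name
$\nu_\rho$ of $x_\rho$ with $\rho\sqsubseteq\nu_\rho$.

The set $\omega$ is a space. Take $B_{n+1}=\{n\}$, and let the names of $n$ be
the computable functions into $\{0,n+1\}$ that are not identically~$0$.

Let $X$ be a space. A pair $(\tau,m)$ is \emph{true of} $F\in X^*$ if $F(x)=m$
for all $x\in[\tau]$. Two pairs $(\tau,m)$ and $(\tau',m')$ \emph{clash} if
$m\neq m'$ and $\tau\cat\tau'$ is consistent. A set of pairs \emph{covers} $X$
if every name of every point extends the first component of one of them.
A string or function \emph{lists} $(\tau,m)$ if it takes the value
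$\la\tau,m\ra+1$. In $X^*$, let $B_{\la\tau,m\ra+1}$ be the set of $F$ of which
$(\tau,m)$ is true. A \emph{name} of $F$ is a computable function whose listed
pairs are true of $F$ and cover~$X$. By padding with zeros, any c.e.\ set of
pairs with these two properties uniformly yields a name of~$F$.

\begin{lemma}\label{lem:KLS}
For every space $X$ there is a c.e.\ set $C$ of pairs $(j,\rho)$, obtained
uniformly from a presentation, with the following properties.
\begin{enumerate}[(i)]
\item If $(j,\rho)\in C$, then $\rho$ is consistent and $\Phi_j$ is a name
of~$x_\rho$.
\item Let $v$ be a p.c.\ function that is defined on all indices of names, and
suppose that $v(j)=v(j_\rho)$ for all $(j,\rho)\in C$. Then there is an
$F\in X^*$ with $F(x_\rho)=v(j_\rho)$ for all consistent $\rho$, and an index of
a name of $F$ can be computed from an index of~$v$.
\item If, in \textup{(ii)}, there is a $G\colon X\to\omega$ such that
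$v(j)=G(x)$ whenever $\Phi_j$ is a name of $x$, then $F=G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\tau\preceq\rho$ if $\rho$ is consistent and every entry of $\tau$ occurs
in $\nu_\rho$. This relation is c.e., and it implies $x_\rho\in[\tau]$.

Given $v=\Phi_e$, a number $i$, and $b\in\{0,1\}$, use the recursion theorem to
compute an index $r=r(e,i,b)$ that behaves as follows.
Let $t$ be least such that $v(r)$ converges within $t$ steps and, if $b=1$, also
$v(i)$ converges within $t$ steps to the same value. Let $t=\infty$ if there is
no such number. Put $\Phi_r(n)\simeq\Phi_i(n)$ for $n<t$.
If $t<\infty$ and $\tau=\Phi_i\restr t$ is defined, enumerate $(\tau,v(r))$ into
a set $D_e$, and search for a $\rho$ with $\tau\preceq\rho$ and
$v(j_\rho)\da\neq v(r)$. If the search finds $\rho$, let
$\Phi_r=\tau\cat\nu_\rho$ and enumerate $(r,\rho)$ into~$C$.
Then (i) holds by (N1).

Let $v=\Phi_e$ be as in (ii). None of the searches for this $e$ succeeds, so
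\begin{equation}\label{eq:dense}
(\tau,m)\in D_e\text{ and }\tau\preceq\rho
\quad\Longrightarrow\quad v(j_\rho)=m.
\end{equation}
Taking $\rho=\tau\cat\tau'$ shows that no two pairs in $D_e$ clash.
If $\Phi_i$ is a name and $b=0$, then $t<\infty$, since otherwise
$\Phi_r=\Phi_i$ would be a name and $v(r)$ would converge.
Thus $D_e$ covers~$X$.

We may therefore define $F(x)=m$, where $(\tau,m)$ is any pair in $D_e$ with
$x\in[\tau]$. From an index of $x$ we find such a pair by searching along a name
of~$x$. So $F\in X^*$, and $D_e$ yields a name of~$F$.
Given a consistent $\rho$, choose $(\tau,m)\in D_e$ with
$\tau\sqsubseteq\nu_\rho$. Then $F(x_\rho)=m=v(j_\rho)$ by~\eqref{eq:dense}.

For (iii), let $\Phi_i$ be a name of $x$ and take $b=1$.
Again $t<\infty$, since otherwise $\Phi_r=\Phi_i$ and $v(r)=v(i)=G(x)$.
Hence $(\Phi_i\restr t,G(x))\in D_e$, and $F(x)=G(x)$.
\end{proof}

\begin{proposition}\label{prop:star}
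If $X$ is a space, then so is $X^*$, uniformly in a presentation.
A string is consistent in $X^*$ if and only if no two of the pairs that it lists
clash. In particular, every $\HEO_k$ is a space.
\end{proposition}

\begin{proof}
Condition (N1) is immediate. A name of $F$ gives an index of $F$ by the search
used in the previous proof. Conversely, an index of $F$, composed with the
conversion from names to indices in $X$, gives a function $v$ to which
Lemma~\ref{lem:KLS}(ii) and (iii) apply. This proves (N2).

A string that lists clashing pairs is clearly inconsistent.
Suppose that $\sigma$ lists $(\tau_1,m_1),\dots,(\tau_n,m_n)$, no two of which
clash. Whenever $m_j\neq m_l$, (N4) gives an $s_{jl}\in X^*$ that is $0$ on
$[\tau_j]$ and $1$ on~$[\tau_l]$. Let $F(x)=m_j$ for the least $j$ such that
$s_{jl}(x)=0$ for all $l$ with $m_l\neq m_j$, and let $F(x)=0$ if there is no
such~$j$. If $x\in[\tau_l]$, then $l$ satisfies this condition, and no $j$ with
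$m_j\neq m_l$ does. Hence $F\in[\sigma]$.
This proves the criterion for consistency, and (N3).

For (N4), let $[\sigma]\cap[\sigma']=\emptyset$.
If either set is empty, a constant function works.
Otherwise a pair $(\tau,m)$ listed by $\sigma$ clashes with a pair $(\tau',m')$
listed by $\sigma'$, and we test whether $F(x_{\tau\cat\tau'})=m$.
\end{proof}

\section{The collapse of an effective pca}\label{sec:effective}

Fix an effective pca $\A$, with $d$ as in Definition~\ref{def:effective}, and a
space~$X$. Call $a\in\A$ \emph{total on names} if $ab$ is a numeral whenever $b$
represents a name of a point of~$X$. Say that $a$ \emph{computes}
$G\colon X\to\omega$ \emph{on names} if $ab=\ov{G(x)}$ whenever $b$ represents a
name of~$x$.

We want to evaluate a functional $\Psi\in X^{**}$ at $G$ when all that we can do
with $a$ is apply it. We run through all guesses at an index for the behavior of
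our own calls to~$a$. A correct guess leads to a test that succeeds whatever
happens later. The tests for the finitely many earlier guesses then terminate by
downward induction, and any of them that succeeds gives the right answer.

\begin{lemma}\label{lem:main}
There is an $R\in\A$ such that the following hold whenever $c$ represents a name
of some $\Psi\in X^{**}$.
\begin{enumerate}[(i)]
\item If $a$ is total on names, then $Rca$ is a numeral.
\item If $a$ computes $G$ on names, then $G\in X^*$ and $Rca=\ov{\Psi(G)}$.
\end{enumerate}
The element $R$ is obtained by applying a fixed closed term in $K$ and $S$ to $d$
and to the numeral of a presentation of~$X$.
\end{lemma}

\begin{proof}
Let $c$ represent the name $\gamma$ of $\Psi$, and let $a$ be total on names.
Put $a'=\lambda^*j.a(Uj)$ and $v=\varphi_{a'}$.
Then $v$ is defined on all indices of names.
Write $h(\rho)=v(j_\rho)$ for consistent~$\rho$.

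\medskip\noindent\emph{Queries.}
A \emph{guess} is a number $e=\la e_0,e_1\ra$, and a \emph{query} with guess $e$
is a number $q=\la e,i\ra$. Given $q$, run $\Phi_{e_0}(q)$, and also run a fixed
search for a pair $(\tau,m)$ listed by $\Phi_{e_1}$ with
$\tau\sqsubseteq\Phi_i$. If both finish, let $m_q=m$, and let $t_q$ be the least
$t\geq|\tau|$ such that both finish within $t$ steps.
Otherwise let $t_q=\infty$. The relation $n<t_q$ is decidable.

Suppose that $t_q<\infty$ and that $\tau_q=\Phi_i\restr t_q$ is defined and
consistent. We then call $q$ \emph{good} if $\Phi_{e_0}(q)=m_q$, and \emph{bad}
otherwise. The sets of good and of bad queries are c.e.
Two good queries $q,q'$ \emph{clash} if $(\tau_q,m_q)$ and $(\tau_{q'},m_{q'})$
do. Let $\delta_e$ be a total function, computable uniformly in $e$, that lists
exactly the pairs $(\tau_q,m_q)$ for the good queries $q$ with guess~$e$.
We record for each nonzero entry the query that produced it.

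\medskip\noindent\emph{Stages.}
Call a stage $s=\la e,l\ra$ \emph{active}, with guess $e$, if $l$ is the least
number such that $\gamma(l)=\la\sigma,w\ra+1$ for some $w$ and some
$\sigma\sqsubseteq\delta_e$ that is consistent in~$X^*$.
In that case put $\sigma_s=\sigma$ and $w_s=w$, and let $Q_s$ be the finite set
of queries that produced the nonzero entries of~$\sigma_s$.
All of this is computable from $\gamma$, and each guess has at most one active
stage. Since $\Psi$ has value $w_s$ on $[\sigma_s]$,
Proposition~\ref{prop:star} gives, for active $r$ and~$s$,
\begin{equation}\label{eq:clash}
w_r\neq w_s\quad\Longrightarrow\quad
\text{some $q\in Q_r$ clashes with some $q'\in Q_s$.}
\end{equation}

\medskip\noindent\emph{Two programs.}
The program $\Arg(q,n)$ has oracles $\gamma$ and $\nxt$.
For $q=\la e,i\ra$ it acts as follows.
\begin{enumerate}[(A1)]
\item If $n<t_q$, return $\Phi_i(n)$.
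Otherwise wait until $q$ is found to be good or bad.
\item If $q$ is bad, let $\rho=\tau_q$.
\item If $q$ is good, search for the active stage $r$ with guess $e$, and let
$s=\nxt(r+1)$. If $s$ is active and some $q'\in Q_s$ clashes with $q$, let
$\rho=\tau_q\cat\tau_{q'}$ for the least such~$q'$. Otherwise let $\rho=\tau_q$.
\item Return $\nu_\rho(n-t_q)$.
\end{enumerate}
The string $\rho$ does not depend on $n$. If its computation finishes, then
$\Arg(q,\cdot)$ computes $\tau_q\cat\nu_\rho$, which is a name of $x_\rho$
by (N1).

The program $\Next(s)$ has oracles $\gamma$, $v$, $\val$ and $\nxt$.
With $C$ as in Lemma~\ref{lem:KLS}, it acts as follows.
\begin{enumerate}[(B1)]
\item Check that $v(j)=h(\rho)$ for every $(j,\rho)$ enumerated into $C$ within
$s$ steps, and that $\val(q)=h(\tau_q)$ for every bad $q$ enumerated within $s$
steps. If a check fails, return~$s$.
\item If $s$ is active, test the following conditions, and return $s$ if both
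hold.
\begin{enumerate}[(a)]
\item $h(\tau_q\cat\tau_{q'})=m_{q'}$ whenever $r<s$ is active and $q\in Q_r$
clashes with $q'\in Q_s$.
\item $\val(q)=m_q$ for all $q\in Q_s$.
\end{enumerate}
\item Return $\nxt(s+1)$.
\end{enumerate}

We now supply the oracles from within $\A$.
Let $T_1$ and $T_2$ be the terms given by Lemma~\ref{lem:program} for $\Arg$ and
$\Next$. For a variable $y$, let $u(y)$ be the term $\lambda^*q.a(T_1cyq)$, and
put
\[
N=Z\bigl(\lambda^*y.\lambda^*s.\,T_2\,c\,a'\,(d\,u(y))\,y\,s\bigr),\qquad
u=u(N),\qquad g_q=T_1cN\ov q.
\]
These elements are all defined. From now on, let $\nxt=\varphi_N$ and
$\val=\varphi_{du}$. By Lemma~\ref{lem:program}, if $\Arg(q,n)$ halts then its
output is $\varphi_{g_q}(n)$, and if $\Next(s)$ halts then its output is
$\nxt(s)$.

Since $\A$ is effective, there is an $f_0$ with
$\varphi_u\subseteq\Phi_{f_0}\subseteq\val$.
The element $u$ handles all guesses, so it does not depend on this choice.
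As $u\ov q\simeq ag_q$, we have
\begin{equation}\label{eq:safe}
\text{$g_q$ represents a name}\quad\Longrightarrow\quad
\Phi_{f_0}(q)\da=\val(q)\text{ and }ag_q=\ov{\val(q)}.
\end{equation}
If $q$ is bad, then $\Arg(q,\cdot)$ consults no oracle, and $g_q$ represents a
name of~$x_{\tau_q}$. Thus (B1) always finishes. So does test (a) in (B2).
Say that a stage $s$ \emph{stops} if $\Next(s)$ returns $s$ in (B1) or (B2).

\begin{claim}\label{clm:stop}
Some stage $s^*$ stops. If $a$ computes $G$ on names, then no check in
\textup{(B1)} ever fails, $G\in X^*$, and $s^*$ can be chosen active with
$w_{s^*}=\Psi(G)$.
\end{claim}

\begin{proof}[Proof of Claim]
A stage at which a check fails stops. This cannot happen if $a$ computes $G$ on
names, because each check compares the values of $a$ on two names of one point.
So assume that no check ever fails.

Apply Lemma~\ref{lem:KLS} to a p.c.\ extension of~$v$.
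We obtain an $F\in X^*$ with $F(x_\rho)=h(\rho)$ for all consistent $\rho$, and
$F=G$ if $a$ computes $G$ on names. Let $\Phi_{f_1}$ be a name of $F$, and
consider the guess $f=\la f_0,f_1\ra$. We show that $\delta_f$ is a name of~$F$.

If $q$ is a good or bad query with guess $f$, then $(\tau_q,m_q)$ is true of $F$,
because $\tau_q$ extends a string $\tau$ such that $\Phi_{f_1}$ lists
$(\tau,m_q)$. It remains to show that $q=\la f,i\ra$ is good whenever $\Phi_i$ is
a name. The search in the definition of $t_q$ succeeds, since the pairs listed by
$\Phi_{f_1}$ cover~$X$. If $t_q=\infty$, then $g_q$ represents $\Phi_i$, so
$\Phi_{f_0}(q)\da$ by~\eqref{eq:safe}, and then $t_q<\infty$ after all.
Hence $t_q<\infty$, and $q$ is good or bad. If it were bad,
then~\eqref{eq:safe} would give
\[
\val(q)=\Phi_{f_0}(q)\neq m_q=F(x_{\tau_q})=h(\tau_q),
\]
and a check would fail. So $q$ is good.

The pairs listed by $\gamma$ cover $X^*$, so there is an active stage $s^*$ with
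guess~$f$. We have $F\in[\sigma_{s^*}]$, and hence $w_{s^*}=\Psi(F)$.
Test (a) succeeds at $s^*$: for $\rho=\tau_q\cat\tau_{q'}$ with $q'\in Q_{s^*}$
we have $x_\rho\in[\tau_{q'}]$, so $h(\rho)=F(x_\rho)=m_{q'}$.
Test (b) succeeds because every $q\in Q_{s^*}$ is good with guess $f$, so that
$\Phi_{f_0}(q)=m_q$, and $\Phi_{f_0}\subseteq\val$. Thus $s^*$ stops.
\end{proof}

\begin{claim}\label{clm:halt}
For every $s\leq s^*$, the program $\Next(s)$ halts, and $\nxt(s)$ is the least
stage $\geq s$ that stops.
\end{claim}

\begin{proof}[Proof of Claim]
Use downward induction from $s^*$. Let $s<s^*$, so that $\nxt(s+1)$ is defined.
If $s$ is active and $q\in Q_s$, then (A3) finds $r=s$ and finishes.
Hence $g_q$ represents a name, and $\val(q)$ is defined by~\eqref{eq:safe}.
So (B2) finishes, and $\Next(s)$ returns either $s$ or $\nxt(s+1)$.
\end{proof}

\begin{claim}\label{clm:correct}
If $a$ computes $G$ on names, then every stage $r\leq s^*$ that stops is active
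and satisfies $w_r=\Psi(G)$.
\end{claim}

\begin{proof}[Proof of Claim]
No check fails, so stages can stop only in (B2). Use downward induction again.
Suppose that $r<s^*$ stops, and let $s=\nxt(r+1)$. Then $s\leq s^*$ stops, and
$w_s=\Psi(G)$. Suppose that $w_r\neq w_s$.
By~\eqref{eq:clash}, some $q\in Q_r$ clashes with a member of~$Q_s$.
Let $q'$ be the least such member, and let $\rho=\tau_q\cat\tau_{q'}$.
By (A3), $g_q$ represents a name of~$x_\rho$.
Test (b) at $r$ and test (a) at $s$ now give
\[
m_q=\val(q)=G(x_\rho)=h(\rho)=m_{q'},
\]
although $q$ and $q'$ clash. So $w_r=w_s$.
\end{proof}

Let $Rca$ form $N$ as above, compute $s=\nxt(0)$, and return $\ov{w_s}$ if $s$ is
active and $\ov0$ otherwise. Then (i) follows from Claim~\ref{clm:halt}, and (ii)
follows from Claims~\ref{clm:stop} and~\ref{clm:correct}.
The programs depend on $X$ only through a presentation, which can be passed to
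them as a further input.
\end{proof}

\begin{theorem}\label{thm:main}
If $\A$ is an effective pca, then $\EC_k(\A)=\MEC_k(\A)=\HEO_k$ for all~$k$.
Moreover, for every $x\in\HEO_k$ there is a closed term in $K$ and $S$ that is
both a realizer and a modified realizer of $x$ in every strictly effective pca.
\end{theorem}

\begin{proof}
We prove the equalities by induction on $k$, and at the same time we construct
$L_k\in\A$ such that
\begin{equation}\label{eq:lift}
\text{if $c$ represents a name of $x\in\HEO_k$, then $L_kc$ realizes $x$ in both
senses.}
\end{equation}
Let $L_0c$ search for a nonzero value $n+1$ of $\varphi_c$ and return~$\ov n$.

Suppose that we have dealt with all types up to $k$.
Let $p$ realize $\Psi\colon\HEO_k\to\omega$ in either sense, and put
$p'=\lambda^*j.p(L_k(Uj))$. Then $\varphi_{p'}(j)=\Psi(x)$ whenever $\Phi_j$ is a
name of~$x$. Since $\varphi_{p'}$ has a p.c.\ extension, (N2) shows that
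$\Psi\in\HEO_{k+1}$. For the reverse inclusions it suffices to construct
$L_{k+1}$, because names are computable and hence represented in~$\A$.

If $k=0$, let $L_1c\,\ov n$ search for a pair $(\tau,m)$ listed by $\varphi_c$
such that all entries of $\tau$ equal $n+1$, and return~$\ov m$.
If $k>0$, take $R$ from Lemma~\ref{lem:main} for $X=\HEO_{k-1}$, and put
\begin{equation}\label{eq:step}
L_{k+1}=\lambda^*c.\lambda^*a.\,R\,c\,\bigl(\lambda^*b.a(L_{k-1}b)\bigr).
\end{equation}
Let $c$ represent a name of $\Psi\in\HEO_{k+1}$.
If $a\in\Tot_k$, then $\lambda^*b.a(L_{k-1}b)$ is total on names,
by~\eqref{eq:lift} for $k-1$. So $L_{k+1}c\in\Tot_{k+1}$ by
Lemma~\ref{lem:main}(i). If $a$ realizes $G\in\HEO_k$ in either sense, then
$\lambda^*b.a(L_{k-1}b)$ computes $G$ on names.
So $L_{k+1}ca=\ov{\Psi(G)}$ by Lemma~\ref{lem:main}(ii).
This completes the induction.

For the last assertion, take $d=SKK$ and the term $L_k(U\ov j)$, where $\Phi_j$
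is a name of~$x$.
\end{proof}

\section{Transfinite types}\label{sec:transfinite}

Let $\O$ be Kleene's system of notations for the constructive ordinals,
cf.~\cite{Sacks}. For $o\in\O$ we write $o+1$ for the notation of the successor.
If $o$ is a limit notation, we write $o[n]$ for the $n$th term of its fundamental
sequence. We extend the definitions of Section~\ref{sec:hereditary} to $\O$ by
keeping the successor clauses and taking disjoint unions at limits.
Thus, for a limit $o$,
\[
\EC_o(\A)=\{(n,x):n\in\omega,\ x\in\EC_{o[n]}(\A)\},
\]
and the realizers of $(n,x)$ are the elements $P\ov nb$ where $b$ realizes~$x$.
The same clause defines $\MEC_o(\A)$ and its modified realizers.
Likewise $\Tot_o=\{P\ov nb:n\in\omega,\ b\in\Tot_{o[n]}\}$, and $\HEO_o$ is the
disjoint union of the $\HEO_{o[n]}$, with indices $\la n,i\ra$.

\begin{lemma}\label{lem:sum}
Every $\HEO_o$ is a space, with a presentation computable from~$o$.
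\end{lemma}

\begin{proof}
By Proposition~\ref{prop:star} and effective transfinite recursion, it suffices
to treat, uniformly, the disjoint union $X$ of a computable sequence of presented
spaces $X_n$ with subsets~$B^n_p$. Let $B_{\la n,p\ra+1}=\{n\}\times B^n_p$.
For a string or function $\alpha$, obtain $\alpha^-$ by replacing each entry
$\la n,p\ra+1$ by $p$ and keeping the zeros.
A computable $\alpha$ is a name of $(n,x)$ if it has a nonzero entry, all its
nonzero entries have the form $\la n,p\ra+1$, and $\alpha^-$ is a name of~$x$.

The set $[\tau]$ is $X$ if $\tau$ has no nonzero entry, is empty if $\tau$
mentions two different summands, and is $\{n\}\times[\tau^-]$ if $\tau$ mentions
only~$X_n$. Conditions (N1)--(N3) follow. For (N4) we may assume that both sets
are nonempty, so that each lies in one summand. If the summands differ, test the
first coordinate. Otherwise take a separating function on that summand and extend
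it by~$0$.
\end{proof}

\begin{theorem}\label{thm:transfinite}
Theorem~\ref{thm:main} holds with any $o\in\O$ in place of~$k$.
\end{theorem}

\begin{proof}
We continue the induction, constructing elements $L_o$ that
satisfy~\eqref{eq:lift}. The equalities at limits are immediate.
At successors, the argument that realized functionals are effective is unchanged.
At double successors we use~\eqref{eq:step}.
It remains to define $L_o$ and $L_{o+1}$ for a limit~$o$.

Given $c$ representing a name $\gamma$ of $(n,x)$, let $L_oc$ read $n$ from the
first nonzero entry, form an element $c^-$ representing $\gamma^-$, and return
$P\ov n(L_{o[n]}c^-)$.

Now let $c$ represent a name $\gamma$ of $F\in\HEO_{o+1}$.
Write $\alpha^{(n)}$ for the result of replacing every entry $p$ of $\alpha$ by
$\la n,p\ra+1$. From $\gamma$ and $n$ compute a function $\gamma_n$ that lists
$(\tau,m)$ exactly when $\gamma$ lists $(\tau^{(n)},m)$.
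These pairs are true of $F(n,\cdot)$. They cover $\HEO_{o[n]}$, because
$\alpha^{(n)}$ is a name of $(n,x)$ whenever $\alpha$ is a name of~$x$.
So $\gamma_n$ is a name of $F(n,\cdot)$.
Let $L_{o+1}c\,(P\ov nb)$ form an element $c_n$ representing $\gamma_n$ and
return $L_{o[n]+1}\,c_n\,b$.

By Lemmas~\ref{lem:program}, \ref{lem:main} and~\ref{lem:sum}, all clauses are
uniform in~$o$. Hence $Z$ provides a single $L$, given by a term in $K$, $S$
and $d$, such that the elements $L_o=L\ov o$ satisfy them.
Each clause refers only to notations for smaller ordinals, so~\eqref{eq:lift}
follows by transfinite induction.
\end{proof}

\section{The collapse of an arbitrary pca}\label{sec:arbitrary}

The remaining pca's are all built in one way. Given a set of \emph{constants},
the \emph{values} are $K$, $S$, the constants, and the formal expressions $K[a]$,
$S[a]$ and $S[a,b]$ for values $a,b$. Application is defined inductively by
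\begin{gather*}
K\cdot a=K[a],\qquad K[a]\cdot b=a,\qquad S\cdot a=S[a],\qquad
S[a]\cdot b=S[a,b],\\
S[a,b]\cdot v=w\quad\text{if $a\cdot v=a'$, $b\cdot v=b'$ and $a'\cdot b'=w$,}
\end{gather*}
together with rules for the constants. The numerals are values without
constants, determined by the displayed rules alone.
A rule for a constant $c$ has a conclusion $c\cdot v=\ov m$ and a possibly
infinite set of premises $v\cdot w=\ov n$. In each of our examples, two different
rules for $c\cdot v$ assign different numerals to some $v\cdot w$ in their
premises. By induction, every application then has at most one well-founded
derivation and at most one result. So the values form a pca.
Every constant in the result of $u\cdot v$ occurs in $u$ or~$v$.

Recall that Kleene's schemes S1--S9~\cite{KleeneS} inductively define a relation
$\{e\}(\vec x)=n$ for finite lists $\vec x$ from a type structure $T$,
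cf.~\cite{LN}. Schemes S1--S7 provide the primitive recursive operations,
permutation of arguments, and application of an argument of type~$1$ to a number.
Scheme S9 runs an index that is given as an argument.
Scheme S8 computes $\Psi(\lambda y\in T_k.\{e'\}(y,\Psi,\vec x))$ for an argument
$\Psi\in T_{k+2}$, provided that the function in parentheses is total and belongs
to~$T_{k+1}$. All p.c.\ functions and definition by cases are available.
The structure $T$ is \emph{Kleene closed} if every total function of the form
$\lambda y\in T_k.\{e\}(y,\vec x)$ belongs to~$T_{k+1}$.

The forward direction of the next theorem is the familiar interpretation of the
schemes by fixed points. The converse adapts the calculus that
Kleene~\cite{KleeneLambda} used for the full type structure.

\begin{theorem}\label{thm:kleene}
A type structure equals $\EC(\A)$ for some pca $\A$ if and only if it is Kleene
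closed.
\end{theorem}

\begin{proof}
Given $\A$, use $Z$ to define an element $V$ such that $V\ov e\,\ell$ follows the
scheme with index $e$ on a list $\ell$ of realizers.
For S8, it applies the realizer of $\Psi$ to $\lambda^*y.V\ov{e'}(Py\ell)$.
By induction on computations over $\EC(\A)$, if $\{e\}(\vec x)=n$ and $\ell$
lists realizers of $\vec x$, then $V\ov e\,\ell=\ov n$.
Hence every total $\lambda y.\{e\}(y,\vec x)$ is realized by
$\lambda^*y.V\ov e(Py\ell)$.

Conversely, let $T$ be Kleene closed. Take a constant $c_x$ for each $x\in T_k$
with $k>0$, and write $c_n=\ov n$ for $n\in\omega$. The rules are
$c_f\cdot\ov n=\ov{f(n)}$ for $f\in T_1$, and, for $\Psi\in T_{k+2}$ and
$F\in T_{k+1}$,
\[
c_\Psi\cdot v=\ov{\Psi(F)}\quad\text{if $v\cdot c_y=\ov{F(y)}$ for all
$y\in T_k$.}
\]

We first simulate application by Kleene's schemes. For a list
$\vec k=k_1,\dots,k_l$ of positive types, a \emph{pattern} is a value in which
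placeholders $z_1,\dots,z_l$ are used instead of constants.
Patterns are coded by numbers. Write $u(\vec x)$ for the result of substituting
$c_{x_i}$ for~$z_i$. We define an index $e(\vec k)$ such that, whenever
$u(\vec x)\cdot v(\vec x)$ is defined, $\{e(\vec k)\}(u,v,\vec x)$ is a pattern
for the result. The rules for $K$ and $S$ require only operations on codes and at
most three recursive calls. If $u=z_i$ and $k_i=1$, use S7.
If $u=z_i$ and $k_i=k+2$, use S8 to apply $x_i$ to the function that sends $y$ to
the number whose numeral is
\[
\{e(\vec k)\}(v,\ov y,\vec x)\quad\text{if $k=0$,}\qquad\qquad
\{e(\vec k,k)\}(v,z_{l+1},\vec x,y)\quad\text{if $k>0$,}
\]
and return the numeral of the result. The recursive calls use S9, and the
recursion theorem supplies the computable function $\vec k\mapsto e(\vec k)$.
Correctness follows by induction on derivations.

Now we show by induction that $\EC_k(\A)=T_k$ and that $c_x$ realizes~$x$.
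Assume this up to~$k$. Each $\Psi\in T_{k+1}$ is realized by $c_\Psi$.
For $k=0$ this is clear, and for $k>0$ any realizer $v$ of $F\in T_k$ satisfies
$v\cdot c_y=\ov{F(y)}$ for all $y\in T_{k-1}$.
Conversely, if $p$ realizes $\Psi\colon T_k\to\omega$, then
$p\cdot c_y=\ov{\Psi(y)}$ for all $y\in T_k$.
By the simulation, $\Psi$ is computed by the schemes from the finitely many
functionals that occur in~$p$. Hence $\Psi\in T_{k+1}$.
\end{proof}

In the next three constructions, some constants are designated as \emph{boxes}.
The \emph{shape} $\sh(v)$ of a value is obtained by replacing every box in it by
one fixed symbol. The rules for $c\cdot v$ depend on $v$ only through $\sh(v)$
and the premises $v\cdot w=\ov n$, in which $w$ contains no boxes.

To follow a box through a computation, add a new box $z$, and write $\cdot_c$ for
application when $z$ obeys the rules of the box~$c$.
Substituting $c$ for $z$ preserves shapes. By induction, it maps derivations to
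derivations, and every derivation for the substituted values arises in this way.
So, for $p$ not containing~$z$,
\begin{equation}\label{eq:mark}
p\cdot c=\ov n\quad\Longleftrightarrow\quad p\cdot_c z=\ov n.
\end{equation}

\begin{theorem}\label{thm:differ}
There is a pca $\A$ with $\MEC_3(\A)\subsetneq\EC_3(\A)$.
\end{theorem}

\begin{proof}
We use three kinds of constants.
\begin{itemize}
\item For each $\alpha\in\omega^\omega$ there are two \emph{function constants}
$c_{\alpha,0}$ and $c_{\alpha,1}$, with $c_{\alpha,i}\cdot\ov n=\ov{\alpha(n)}$.
\item There is a constant $E$. If $F\colon\omega^\omega\to\omega$ and
$v\cdot c_{\alpha,i}=\ov{F(\alpha)}$ for all $\alpha$ and $i$, then
$E\cdot v=\ov{\Psi(F)}$, where $\Psi(F)=0$ if $F$ is identically $0$ and
$\Psi(F)=1$ otherwise.
\item For every function $H$ from pairs (shape, element of $\omega^\omega$) to
$\omega$ there is a box $\Box_H$. If $v\cdot\ov n=\ov{\alpha(n)}$ for all $n$,
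then $\Box_H\cdot v=\ov{H(\sh(v),\alpha)}$.
\end{itemize}
We have $\EC_1(\A)=\omega^\omega$, and $E$ realizes the restriction of $\Psi$ to
$\EC_2(\A)$. Suppose that this functional has a modified realizer~$p$.
Every box lies in $\Tot_2$, so $p\cdot\Box_H$ is a numeral for every~$H$.

Write $\cdot_H$ for $\cdot_{\Box_H}$. For a finite set $D$ of function constants,
say that a value or shape is \emph{over $D$} if all its function constants lie
in~$D$. Write $H\equiv_DH'$ if $H(s,\alpha)=H'(s,\alpha)$ for all $\alpha$ and
all shapes $s$ over~$D$. A \emph{configuration} is a tuple $(u,v,D,H)$ such that
$u,v$ are values over $D$, possibly containing $z$, and $u\cdot_{H'}v$ is defined
for every $H'\equiv_DH$. It is \emph{stable} if the result is the same for all
these~$H'$.

\begin{claim*}
Every configuration is stable.
\end{claim*}

\begin{proof}[Proof of Claim]
Let $(u,v,D,H)$ be unstable. We find an unstable configuration $(u',v',D',H')$
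with $D'\supseteq D$ and $H'\equiv_DH$ such that, for every $H''\equiv_{D'}H'$,
the application $u'\cdot_{H''}v'$ is a premise in the last step of the derivation
of $u\cdot_{H''}v$. Rules without premises give results that do not depend
on $H$, so there are three cases.

Suppose that $u=S[a,b]$. If $(a,v,D,H)$ or $(b,v,D,H)$ is unstable, take it.
Otherwise these have fixed results $a'$ and $b'$, and $(a',b',D,H)$ is unstable.

Suppose that $u$ is a box, possibly $z$. If every $(v,\ov n,D,H)$ were stable,
then $v$ would represent the same function for all $H'\equiv_DH$.
Since $\sh(v)$ is over $D$, the result of $u\cdot_{H'}v$ would then be fixed.
So some $(v,\ov n,D,H)$ is unstable.

Suppose that $u=E$. Each $(v,c_{\alpha,i},D\cup\{c_{\alpha,i}\},H')$ with
$H'\equiv_DH$ is a configuration. Assume for a contradiction that all of these
are stable. For $H'\equiv_DH$, let $F_{H'}$ be the function in the premises of
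$E\cdot_{H'}v$. Let $H_0,H_1\equiv_DH$, and fix~$\alpha$.
If some $c_{\alpha,i}$ lies in $D$, then $F_{H_0}(\alpha)=F_{H_1}(\alpha)$ by
stability. Otherwise let $H_2$ agree with $H_0$ on the shapes that contain
$c_{\alpha,0}$, and with $H_1$ on all other shapes.
Then $H_2\equiv_{D\cup\{c_{\alpha,i}\}}H_i$ for $i=0,1$. By stability,
\[
F_{H_0}(\alpha)=F_{H_2}(\alpha)=F_{H_1}(\alpha),
\]
where the first equality uses $c_{\alpha,0}$ and the second uses $c_{\alpha,1}$.
Thus $F_{H_0}=F_{H_1}$, and $(E,v,D,H)$ is stable, a contradiction.

By iterating, we obtain configurations $(u_n,v_n,D_n,H_n)$ with
$D_n\subseteq D_{n+1}$ and $H_{n+1}\equiv_{D_n}H_n$.
Choose $H_\infty$ with $H_\infty\equiv_{D_n}H_n$ for all~$n$.
Then $u_0\cdot_{H_\infty}v_0$ is defined, but its derivation has an infinite
branch. This is impossible.
\end{proof}

Let $D$ be the set of function constants in~$p$.
By~\eqref{eq:mark} and the Claim, $p\cdot\Box_H$ depends only on the
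$\equiv_D$-class of~$H$. Let $H_0$ be identically $0$. Then $\Box_{H_0}$ realizes
the zero functional, so $p\cdot_{H_0}z=\ov0$.
The only boxes in this derivation are $z$ and those of $p$, so it contains only
countably many values over~$D$. Choose $\beta\in\omega^\omega$ that none of them
represents under~$\cdot_{H_0}$.

Let $H_1(s,\alpha)$ be $1$ if $\alpha=\beta$, and $0$ otherwise.
Let $H_2$ agree with $H_1$ on shapes over $D$ and be $0$ elsewhere.
By the choice of $\beta$, the derivation of $p\cdot_{H_0}z=\ov0$ is also valid
for~$H_2$. Since $H_1\equiv_DH_2$, we get $p\cdot\Box_{H_1}=\ov0$.
But $\Box_{H_1}$ realizes the characteristic function of $\{\beta\}$, at which
$\Psi$ has value~$1$.
\end{proof}

\section{Pca's that embed into $\K_1$ and $\K_2$}\label{sec:embeddings}

An injection $f$ between pca's is a \emph{weak embedding}~\cite{LST} if
$f(a)f(b)=f(ab)$ whenever $ab\da$. It is an \emph{embedding}~\cite{ST} if in
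addition $f(a)f(b)$ is undefined whenever $ab$ is.
In this section we show that a pca can sit inside one of Kleene's models, agree
with it up to type~$2$, and still miss a functional of type~$3$.
The diagonal arguments are related to Tait's proof that the fan functional is not
Kleene computable, cf.~\cite{GH}.

All constants are now boxes, so there are only countably many shapes.
Let $H$ be a function from pairs (shape, string) to $\omega\cup\{?\}$.
To compute $\Box_H\cdot v$, read the numerals $v\cdot\ov0,v\cdot\ov1,\dots$ in
order until the string $\sigma$ read so far satisfies $H(\sh(v),\sigma)=m\in\omega$,
and return~$\ov m$. Every rule has finitely many premises, so all derivations are
finite.

For a finite or infinite binary sequence $\rho$, let $t_\rho$ be the box that
compares its argument with~$\rho$. It returns $\ov0$ at the first disagreement,
and it returns $\ov1$ if $\rho$ is finite and has been matched completely.

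\begin{lemma}\label{lem:finite}
Let $\beta\in2^\omega$, and suppose that all $t_{\beta\restr k}$ are among the
boxes. Suppose that $p$ does not contain $z$, that $p\cdot_cz=\ov0$, and that
every application of $z$ in this derivation reads its argument up to the first
disagreement with $\beta$ and then returns~$\ov0$.
Then $p\cdot t_{\beta\restr k}=\ov0$ for all large~$k$.
\end{lemma}

\begin{proof}
Take $k$ larger than the length of every string read by $z$ in the derivation.
The same derivation is then valid when $z$ obeys the rules of
$t_{\beta\restr k}$. Now apply~\eqref{eq:mark}.
\end{proof}

We use the theorem of Kreisel, Lacombe and Shoenfield~\cite{KLS} in its classical
form. From an index of $F\in\HEO_2$ one can enumerate pairs $(\sigma,m)$ such that
$F$ has value $m$ on all computable extensions of $\sigma$, and such that every
computable function extends one of the strings~$\sigma$.

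\begin{theorem}\label{thm:K1}
For every noncomputable c.e.\ set $W$ there is a pca $\A$ on $\omega$ with the
following properties.
\begin{enumerate}[(i)]
\item Application is p.c.\ relative to $W$ and has a p.c.\ extension, and $\A$
weakly embeds into~$\K_1$.
\item $\EC_k(\A)=\HEO_k$ for $k\leq2$, but $\HEO_3\not\subseteq\EC_3(\A)$.
\end{enumerate}
If $W$ is low, then the graph of application is $\Delta^0_2$.
\end{theorem}

\begin{proof}
Let $(W_s)$ be a computable enumeration of~$W$.
Consider the increasing strings $s_0<\dots<s_{l-1}$ in which each $s_j$ is the
least $s>s_{j-1}$ with $W_s\restr j=W_{s_{l-1}}\restr j$, where $s_{-1}=-1$.
They form a computable tree. It has exactly one infinite path, in which $s_j$ is
the least $s>s_{j-1}$ with $W_s\restr j=W\restr j$.
Let $\beta$ be the characteristic function of the range of this path.
Then $\beta$ is Turing equivalent to~$W$.

Let $B$ be the set of binary strings in which the positions of the $1$'s form a
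string of that tree. Then $B$ is a computable tree, and its set $\mathcal P$ of
paths consists of $\beta$ and the sequences $\sigma\cat0^\omega$ for
$\sigma\in B$. For $F\in\HEO_2$, put
\[
\Psi(F)=\max\{F(\sigma\cat0^\omega):\sigma\in B\}.
\]
We check that this defines a member of $\HEO_3$.
Enumerate the pairs $(\sigma,m)$ for $F$ as above.
The members of $\mathcal P$ that extend none of these $\sigma$ form a countable
$\Pi^0_1$ class without computable members. This class is empty, since otherwise
it would have an isolated, hence computable, point.
By compactness we can find finitely many pairs whose strings cover $\mathcal P$.
Then $\Psi(F)$ is the largest $m$ among those of them with $\sigma\in B$.

Let $\A$ have the boxes $t_\rho$ for $\rho\in2^{<\omega}\cup\{\beta\}$, and code
its values by numbers. Application is p.c.\ relative to~$\beta$.
If we let $t_\beta$ return $\ov0$ without reading anything, we obtain a p.c.\
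operation $\circ$ that extends application.
As in \cite[Proposition~8.2]{ST}, the recursion theorem gives an injective
computable $f$ with $\Phi_{f(a)}(f(b))\simeq f(a\circ b)$. This proves (i).

Every $\varphi_a$ has a p.c.\ extension. Hence $\EC_1(\A)=\HEO_1$, and
considering $\lambda^*j.a(Uj)$ shows that $\EC_2(\A)\subseteq\HEO_2$.
The reverse inclusion follows from Lemma~\ref{lem:program}, by searching through
the pairs $(\sigma,m)$.

Suppose that $p$ realizes~$\Psi$. Since $\beta$ is not computable, $t_\beta$
realizes the zero functional, so $p\cdot t_\beta=\ov0$.
By~\eqref{eq:mark} and Lemma~\ref{lem:finite}, $p\cdot t_{\beta\restr k}=\ov0$
for some~$k$. But $t_{\beta\restr k}$ realizes a functional with value $1$ at
$(\beta\restr k)\cat0^\omega$, and $\beta\restr k\in B$.
This is a contradiction.
\end{proof}

We turn to $\K_2$, which we take in the coding
$f\cdot g=\Phi^{f\oplus g}_{f(0)}$ of~\cite{ST}, where the application is defined
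when the right-hand side is total. Its collapse is the hierarchy of
Kleene--Kreisel continuous functionals, cf.~\cite{LN}.
Types $1$ and $2$ of this hierarchy are $\omega^\omega$ and the continuous
functions $\omega^\omega\to\omega$, and type~$3$ contains the functional
\[
\mathrm{Max}(F)=\max\{F(\alpha):\alpha\in2^\omega\}.
\]

\begin{theorem}\label{thm:K2}
There is a pca $\A$ that embeds into $\K_2$ such that $\EC_k(\A)=\EC_k(\K_2)$ for
$k\leq2$, but $\mathrm{Max}\notin\EC_3(\A)$.
\end{theorem}

\begin{proof}
Let $\A$ have all the boxes $\Box_H$ of this section.
Code a value $v$ by a function $\hat v$ that consists of $\sh(v)$ followed by the
join of the functions $H$ of its boxes, in order of occurrence, or by zeros if
there are no boxes. Given $\hat u$ and $\hat v$, an oracle machine can evaluate
$u\cdot v$ by manipulating shapes with pointers to the boxes.
It outputs $\widehat{u\cdot v}$ if $u\cdot v$ is defined, and nothing otherwise.
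Modify it to skip the first entries of its two oracles and to copy the first of
these entries to the front of its output. If $e$ is an index of the modified
machine, then $v\mapsto\la e\ra\cat\hat v$ is an embedding into~$\K_2$.

A numeral is its own shape. So every $\alpha\in\omega^\omega$ is represented by a
box $b_\alpha$ that reads nothing, returns $\ov{\alpha(n)}$ on the shape $\ov n$,
and returns $\ov0$ on all other shapes.
Every continuous $F$ is realized by a box that reads until $F$ is constant on the
extensions of the string read. Conversely, suppose that $a$ realizes~$F$.
The derivation of $a\cdot_{b_\alpha}z=\ov{F(\alpha)}$ uses finitely many values
of $\alpha$, so $F$ is continuous.

Suppose that $p$ realizes $\mathrm{Max}$.
Let $V$ be the set of values whose boxes are among $z$ and the boxes of~$p$.
This set is countable and has finitely many members of each shape.
Let $\cdot_0$ be application when $z$ returns $\ov0$ without reading, and let
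$\psi_v$ be the partial function that $v\in V$ computes on numerals
under~$\cdot_0$. Choose $\beta\in2^\omega$ different from every~$\psi_v$.
For each shape $s$, choose $\ell(s)$ so large that
\[
\beta\restr\ell(s)\not\subseteq\psi_v
\quad\text{for all $v\in V$ of shape $s$.}
\]
Let $c$ be the box that reads its argument $v$ until it finds a disagreement with
$\beta$ or has read $\ell(\sh(v))$ values, and then returns~$\ov0$.
It realizes the zero functional, so $p\cdot_cz=\ov0$.

All values in this derivation lie in $V$, and $\cdot_0$ extends~$\cdot_c$.
So whenever $z$ is applied to $v$ in the derivation, the string that it reads is
contained in~$\psi_v$. By the choice of $\ell$, this string ends with a
disagreement with~$\beta$. Lemma~\ref{lem:finite} now gives
$p\cdot t_{\beta\restr k}=\ov0$ for some~$k$.
But $t_{\beta\restr k}$ realizes a functional with value $1$ at $\beta$, a
contradiction.
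\end{proof}

The bound $\ell$ shows why the proof of Lemma~\ref{lem:main} does not carry over
to this pca. In an effective pca, one of countably many guesses describes how the
argument responds to all of our calls. Here the argument can be chosen, after the
program, to read further than the program anticipates on every call.

\end{document}
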